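\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title[Spaces whose uncountable open sets intersect]{Character and size of spaces whose uncountable open sets intersect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hausdorff space is $P_2$ ($P_3$, $P_{<\omega}$) if any two (three, finitely many) of its uncountable open subsets have a common point. Juh\'asz, Nagy, Soukup and Szentmikl\'ossy proved that, consistently with an arbitrarily large continuum, first countable $P_2$ spaces have size at most $\omega_1$. We prove that
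(i) consistently with an arbitrarily large continuum, $|X|\le\chi(X)^+$ for all $P_2$ spaces and $|X|\le\chi(X)+\omega_1$ for all regular ones,
(ii) ZFC examples show that both bounds are optimal at every character below the continuum,
(iii) $\MA$ yields a compact $P_2$ space and a first countable $P_{<\omega}$ space of size $\omega_2$, but no compact $P_3$ space of that size,
(iv) the bounds in (i), raised to at least $\omega_2$, are consistent with $\MA$ and an arbitrarily large continuum.
\end{abstract}

\maketitle

\section{Introduction}

Hajnal and Juh\'asz \cite{HJ} began the study of spaces that have no two disjoint uncountable open subsets. Juh\'asz, Nagy, Soukup and Szentmikl\'ossy \cite{JNSS} refined this notion as follows.

\begin{definition}
For $2\le n<\omega$, a Hausdorff space is $P_n$ if any $n$ of its uncountable open subsets, not necessarily distinct, have a common point. It is $P_{<\omega}$ if this holds for every $n$.
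\end{definition}

A $P_2$ space has at most $2^\omega$ points, and this value is attained. Solving Problem 10 of \cite{HJ}, it was shown in \cite[Corollary 5.3]{JNSS} that $2^\omega$ can be arbitrarily large while all first countable $P_2$ spaces have size at most $\omega_1$. We remove the assumption of first countability from this theorem and find the optimal bounds, both with and without $\MA$.

Section \ref{sc:zfc} contains the ZFC examples. For every infinite $\kappa<2^\omega$ there are $P_{<\omega}$ spaces of character at most $\kappa$ and size $\kappa^+$, and 0-dimensional ones of character at most $\kappa$ and size $\kappa+\omega_1$.

In Section \ref{sc:models} we show that ZFC provides nothing larger. After any number of Cohen reals are added to a model of GCH,
\[
\begin{aligned}
|X|&\le\chi(X)^+ &&\text{for every $P_2$ space $X$,}\\
|X|&\le\chi(X)+\omega_1 &&\text{for every regular $P_2$ space $X$.}
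\end{aligned}
\]
The theorem of \cite{JNSS} is the case $\chi(X)=\omega$. The same proof gives models of $\MA$ with a large continuum in which the bounds are $\chi(X)^++\omega_2$ and $\chi(X)+\omega_2$.

The rest of the paper shows that $\omega_2$ cannot be lowered here. In Section \ref{sc:part} we derive from $\MA$ a colouring of $[\omega_2]^2$ by natural numbers that is unbounded on every uncountable rectangle. In Section \ref{sc:ma} we use it to build a compact $P_2$ space and a first countable $P_{<\omega}$ space of size $\omega_2$. Thus the conclusion of \cite[Corollary 5.3]{JNSS} is refuted by $\MA$. For compact $P_3$ spaces, on the other hand, that conclusion follows from $\MA$.

Earlier results and methods are credited where they are used. The character $\chi(X)$ is always taken to be infinite, $\tp$ denotes order type, and our set-theoretic notation is that of \cite{Ku}.

\section{ZFC examples of small character}\label{sc:zfc}

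We first collect some basic facts, which go back to \cite{HJ}. If $X$ is a space with a countable dense set, identified with $\omega$, and $w\subseteq\omega$, put
\[
X(w)=\bigcup\{U: U\text{ is open and }U\cap\omega\subseteq w\}.
\]
The open sets $X(w)$ and $X(\omega\setminus w)$ are disjoint. So if $X$ is $P_2$, then one of them is countable.

\begin{lemma}\label{lm:basic}
Let $X$ be a $P_2$ space. Then at most one point of $X$ has no countable neighbourhood, $X$ is separable, and $|X|\le2^\omega$.
\end{lemma}

\begin{proof}
The first claim holds because $X$ is Hausdorff. Take a maximal disjoint family of non-empty countable open sets. It is countable, since otherwise it could be split into two uncountable parts. Its union, together with the exceptional point if there is one, is dense. Finally, any two distinct points lie in $X(w)$ and $X(\omega\setminus w)$, respectively, for some $w$. Hence the countable sets of the form $X(w)$ cover all points but at most one.
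\end{proof}

\begin{proposition}\label{pr:examples}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}
\item[(a)] If $\kappa<2^\omega$, there is a $P_{<\omega}$ space of size $\kappa^+$ and character at most $\kappa$.
\item[(b)] If $\kappa\le2^\omega$, there is a 0-dimensional $P_{<\omega}$ space of size $\kappa+\omega_1$ and character at most $\kappa$.
\end{enumerate}
\end{proposition}

Part (b) is essentially in \cite{JNSS}. For (a) we make a one-sided version of the space used in \cite[Theorem 3]{HJ} and \cite[Proposition 2.1]{JNSS}.

\begin{proof}
For $\kappa=\omega$, part (b) is \cite[Proposition 2.2]{JNSS}, which gives a first countable, locally compact, scattered $P_{<\omega}$ space of size $\omega_1$. In the remaining cases let $\theta=\kappa^+$ for (a) and $\theta=\kappa$ for (b). Fix an independent family $\{F_\alpha:\alpha<\theta\}$ on $\omega$.

The underlying set is $\omega\cup\{x_\alpha:\alpha<\theta\}$. The points of $\omega$ are isolated, and the basic neighbourhoods of $x_\alpha$ are
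\[
\{x_\alpha\}\cup\Bigl(F_\alpha\setminus\bigl(k\cup\bigcup_{\beta\in s}F_\beta\bigr)\Bigr),\qquad k<\omega .
\]
Here $s$ ranges over the finite subsets of $\alpha$ in (a), and over the finite subsets of $\theta\setminus\{\alpha\}$ in (b). The character is at most $\kappa$. If $\beta<\alpha$, then $F_\beta$ and $F_\alpha\setminus F_\beta$ give disjoint neighbourhoods of $x_\beta$ and $x_\alpha$, so the space is Hausdorff. In (b) this works for all $\beta\ne\alpha$, so the basic sets are clopen.

Let $U_0,\dots,U_{n-1}$ be uncountable open sets. For each $i$ take an uncountable $I_i\subseteq\theta$ such that, for $\alpha\in I_i$, the set $U_i$ contains a basic neighbourhood of $x_\alpha$ with parameter $s^i_\alpha$. We may assume that each $\langle s^i_\alpha:\alpha\in I_i\rangle$ is a $\Delta$-system, and that no $I_j$ meets any of the kernels. Choose $\alpha_j\in I_j$ successively so that $\alpha_j\notin s^i_{\alpha_i}$ and $\alpha_i\notin s^j_{\alpha_j}$ for $i<j$. Only finitely many candidates are excluded at each step. By independence, the neighbourhoods attached to $\alpha_0,\dots,\alpha_{n-1}$ have infinite intersection.
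\end{proof}

\section{Models in which character bounds size}\label{sc:models}

\begin{theorem}\label{tm:main}
Let $V$ satisfy GCH, let $\mu$ be an infinite cardinal, and let $V[G]$ be obtained by a finite support iteration, of any length, of c.c.c.\ posets of size at most $\mu$. In $V[G]$, let $X$ be a $P_2$ space.
\begin{enumerate}
\item[(a)] If $\kappa\ge\mu$, then at most $\kappa^+$ points of $X$ have character $\le\kappa$.
\item[(b)] If $X$ is regular, $\kappa>\mu$, and more than $\mu$ points of $X$ have character $\le\kappa$, then $|X|\le\kappa$.
\end{enumerate}
\end{theorem}

The proof in \cite{JNSS} uses the principle $C(\omega_2)$ of \cite{JSS}, which allows only countably many sets for each point. We use an interpolation lemma instead. For Cohen forcing this lemma is due to Shelah and Stepr\=ans (see \cite[Lemma 3.2]{FG}). Interpolation of this kind was used by Fuchino and Soukup \cite[Section 6]{FS} to rule out $\omega_2$-Luzin gaps. The closed sets below are the familiar device of iterations with restricted memory.

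Let $\lambda$ be the length of the iteration. We may assume that the $\xi$-th iterand is a preorder $\le_\xi$ on the set $\mu$. Passing to a dense subset, we take the whole forcing $\PP$ to consist of all finite partial functions from $\lambda$ to $\mu$. Here $q\le p$ means that $\dom q\supseteq\dom p$ and
\[
q\rest\xi\Vdash q(\xi)\le_\xi p(\xi)\qquad\text{for all }\xi\in\dom p .
\]
For $a\subseteq\lambda$ let $\PP_a=\{p\in\PP:\dom p\subseteq a\}$. The definition of the order gives at once:
\begin{equation}\label{eq:amalg}
\text{if $r\in\PP_a$ and $r\le p\rest a$, then $r\cup p\rest(\lambda\setminus a)$ extends $r$ and $p$.}
\end{equation}

In $V$, fix for all $\xi<\lambda$ and $i,j<\mu$ a maximal antichain of $\PP_\xi$ whose members decide $i\le_\xi j$. Call a set $a\subseteq\lambda$ in $V$ \emph{closed} if, for every $\xi\in a$, all the antichains fixed for $\xi$ lie in $\PP_a$. By the c.c.c., a set of size at most $\kappa$, where $\kappa\ge\mu$, is contained in a closed set of size at most $\kappa$.

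\begin{lemma}\label{lm:proj}
If $a$ is closed and $q\le p$, then $q\rest a\le p\rest a$. Consequently $\PP_a$ is a complete suborder of $\PP$.
\end{lemma}

\begin{proof}
We prove the first claim for $p,q\in\PP_\delta$ by induction on $\delta\le\lambda$. Suppose that $\xi\in a\cap\dom p$ and that $q\rest(a\cap\xi)$ does not force $q(\xi)\le_\xi p(\xi)$. Then some $s\in\PP_\xi$ extends both $q\rest(a\cap\xi)$ and a member $r$ of the fixed antichain that forces the opposite. Since $r\in\PP_a$, the induction hypothesis shows that $s\rest a$ also extends both. By \eqref{eq:amalg}, $s\rest a$ is compatible with $q\rest\xi$, which is absurd. The second claim follows from the first and \eqref{eq:amalg}.
\end{proof}

For closed $a$ write $G_a=G\cap\PP_a$ and $R_a=\mathcal P(\omega)\cap V[G_a]$. Counting nice names gives two facts for $\kappa\ge\mu$. First, any family of at most $\kappa$ subsets of $\omega$ in $V[G]$ is contained in $R_a$ for some closed $a$ with $|a|\le\kappa$. Second, if $|a|\le\kappa$ and $\cf\kappa>\omega$, then $|R_a|\le(\kappa^\omega)^V=\kappa$.

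\begin{lemma}\label{lm:interp}
Let $a$ be closed and let $x\subseteq\omega$ be in $V[G]$. There is a family $\mathcal W\subseteq R_a$ of at most $\mu$ supersets of $x$ such that every $y\in R_a$ disjoint from $x$ is disjoint from some member of $\mathcal W$.
\end{lemma}

\begin{proof}
Take a closed $b$ with $|b|\le\mu$ and a $\PP_b$-name $\dot x$ for $x$. For $q\in G_b$ put
\[
w_q=\{n:\exists q'\in\PP_b\ (q'\le q,\ q'\Vdash n\in\dot x,\ q'\rest a\in G_a)\}.
\]
Then $x\subseteq w_q\in R_a$. Let $\mathcal W=\{w_q:q\in G_b\}$.

Suppose that $y\in R_a$ is disjoint from $x$. Take a $\PP_a$-name $\dot y$ for $y$ and $p\in G$ forcing $\dot x\cap\dot y=\emptyset$, and let $q=p\rest b$. Assume that $n\in y\cap w_q$, with witness $q'$. Choose $r\in G_a$ that extends $p\rest a$ and $q'\rest a$ and forces $n\in\dot y$. By \eqref{eq:amalg}, the condition $s=r\cup q'\rest(\lambda\setminus a)\in\PP_{a\cup b}$ extends $r$ and $q'$. So it extends $p\rest a$ and $p\rest b$, and hence $p\rest(a\cup b)$. By \eqref{eq:amalg} again, $s$ is compatible with $p$. But $s$ forces $n\in\dot x\cap\dot y$, a contradiction.
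\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
We may assume that $X$ is uncountable and, by Lemma \ref{lm:basic}, that $\omega$ is dense in $X$. For closed $a$ let
\[
Z_a=\bigcup\{X(w):w\in R_a,\ X(w)\text{ is countable}\}.
\]
Both parts rest on the following claim.
\begin{itemize}
\item[$(*)$] If $U$ is open and $U\not\subseteq Z_a$, then at most $\mu$ points have an open neighbourhood $W$ with $W\cap U=\emptyset$ and $W\cap\omega\in R_a$.
\end{itemize}
To see this, apply Lemma \ref{lm:interp} to $U\cap\omega$. For $w\in\mathcal W$ we have $U\subseteq X(w)$. Since $U\not\subseteq Z_a$, the set $X(w)$ is uncountable, and so $X(\omega\setminus w)$ is countable. Every $W$ as in $(*)$ is contained in one of these at most $\mu$ countable sets.

(a) Suppose that more than $\kappa^+$ points have character $\le\kappa$. Fix an open base $\mathcal B_y$ of size at most $\kappa$ at each such point $y$, and let $Y$ consist of $\kappa^+$ of these points. Take a closed $a$ with $|a|\le\kappa^+$ such that $W\cap\omega\in R_a$ for all $W\in\bigcup_{y\in Y}\mathcal B_y$. Then $|Z_a|\le\kappa^+$, so there is a point $x\notin Y\cup Z_a$ of character $\le\kappa$. For each $y\in Y$, some member of $\mathcal B_x$ is disjoint from some member of $\mathcal B_y$. A single $U\in\mathcal B_x$ serves for $\kappa^+>\mu$ points $y$. This contradicts $(*)$.

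(b) Let $Y$ consist of $\mu^+$ points of character $\le\kappa$. Choose cardinals $\kappa_n$, $n<\omega$, of uncountable cofinality with $\mu^+\le\kappa_n$ and $\sup_n\kappa_n=\kappa$. (If $\cf\kappa>\omega$, take $\kappa_n=\kappa$.) For $y\in Y$ write an open base at $y$ as $\bigcup_n\mathcal B_{y,n}$, where $|\mathcal B_{y,n}|\le\kappa_n$. Take a closed $a_n$ with $|a_n|\le\kappa_n$ such that $W\cap\omega\in R_{a_n}$ for all $W\in\bigcup_{y\in Y}\mathcal B_{y,n}$. Then $|\bigcup_nZ_{a_n}|\le\kappa$.

If $|X|>\kappa$, some point $x\notin\bigcup_nZ_{a_n}$ has a countable neighbourhood. By regularity, $x$ has an open neighbourhood $U$ with countable closure. Each of the $\mu^+$ points $y\in Y\setminus\overline U$ has a neighbourhood disjoint from $U$ in some $\mathcal B_{y,n}$. A single $n$ serves for $\mu^+$ of them. This contradicts $(*)$ for $a_n$.
\end{proof}

Taking $\mu=\omega$ and adding Cohen reals, we obtain the promised extension of \cite[Corollary 5.3]{JNSS}. By Proposition \ref{pr:examples}, neither bound can be improved at any character below $2^\omega$, even for $P_{<\omega}$ spaces.

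\begin{corollary}\label{cor:cohen}
If ZFC is consistent, then so is ZFC together with the following: $2^\omega$ is arbitrarily large, $|X|\le\chi(X)^+$ for every $P_2$ space $X$, and $|X|\le\chi(X)+\omega_1$ for every regular $P_2$ space $X$.
\end{corollary}

In this model, part (b) says more: a regular $P_2$ space has size at most $\omega_1$ as soon as uncountably many of its points have character $\le\omega_1$.

For regular $\lambda\ge\omega_2$, the usual iteration of length $\lambda$ of c.c.c.\ posets of size $\omega_1$ forces $\MA+2^\omega=\lambda$ over a model of GCH. So the case $\mu=\omega_1$ gives the following.

\begin{corollary}\label{cor:ma}
If ZFC is consistent, then so is $\mathrm{ZFC}+\MA$ together with the following: $2^\omega$ is arbitrarily large, $|X|\le\chi(X)^++\omega_2$ for every $P_2$ space $X$, and $|X|\le\chi(X)+\omega_2$ for every regular $P_2$ space $X$.
\end{corollary}

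\section{A negative partition theorem from Martin's axiom}\label{sc:part}

\begin{theorem}\label{tm:colour}
Assume $\MA$. There is $c:[\omega_2]^2\to\omega$ with the following property. If $n<\omega$ and $a_\xi$, $\xi<\omega_1$, are pairwise disjoint finite subsets of $\omega_2$, then there are $\xi<\eta$ such that $c(\beta,\alpha)>n$ whenever $\beta\in a_\xi$, $\alpha\in a_\eta$ and $\beta<\alpha$.
\end{theorem}

Under CH there is no such colouring, by the Erd\H os--Rado theorem. The closest result we know is due to Todor\v cevi\'c \cite{To}: a c.c.c.\ poset can add a map $\omega_2\times\omega_2\to\omega$ that is constant on no product of two \emph{infinite} sets exactly when Chang's conjecture fails. Theorem \ref{tm:colour} concerns uncountable sets and needs no assumption about Chang's conjecture. It may also be compared with the consistent positive relation for $\omega_3$ in \cite[Theorem 4.2]{JNSS}.

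We start with some preparation in ZFC. Powers of ordinals in this section are ordinal powers. Fix a well-ordering $\lhd$ of $H(\omega_2)$. For $\alpha<\omega_2$ and $\nu<\omega_1$ let $M^\alpha_\nu$ be the Skolem hull of $\nu\cup\{\alpha\}$ in $\langle H(\omega_2),\in,\lhd\rangle$. Put
\[
C_\alpha=\{\nu<\omega_1:M^\alpha_\nu\cap\omega_1=\nu\},\qquad D^\alpha_\nu=M^\alpha_\nu\cap\alpha .
\]
Then $C_\alpha$ is a club in $\omega_1$, and $\langle D^\alpha_\nu:\nu\in C_\alpha\rangle$ is a continuous increasing chain of countable sets with union $\alpha$.

The Milner--Rado theorem \cite{MR} states that every $\alpha<\omega_2$ is the union of sets $B_k$, $k<\omega$, with $\tp B_k\le\omega_1^k$. Hence there is $m_\alpha:\alpha\to\omega$ such that each set $\{\beta:m_\alpha(\beta)\le n\}$ has type less than $\omega_1^\omega$. Take the $\lhd$-least such function.

\begin{lemma}\label{lm:hulls}
Let $\nu\in C_\alpha$.
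\begin{enumerate}
\item[(a)] If $\beta\in D^\alpha_\nu$, then $\nu\in C_\beta$ and $D^\beta_\nu=D^\alpha_\nu\cap\beta$.
\item[(b)] If $\nu<\nu'\in C_\alpha$, then $\tp D^\alpha_\nu<\nu'$.
\item[(c)] $\tp\{\beta\in D^\alpha_\nu:m_\alpha(\beta)\le n\}<\nu^\omega$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\beta<\omega_2$ let $e_\beta$ be the $\lhd$-least map of $\omega_1$ onto $\beta$. If an elementary submodel $M$ contains $\beta$ and $M\cap\omega_1=\nu$, then $M\cap\beta=e_\beta''\nu$. This gives (a), because $M^\beta_\nu\subseteq M^\alpha_\nu$. It also shows that the countable set $D^\alpha_\nu$ is an element of $M^\alpha_{\nu'}$, which gives (b).

For (c), note that $M^\alpha_\nu$ contains an order-preserving map of $\{\beta:m_\alpha(\beta)\le n\}$ into the lexicographically ordered $k$-tuples of countable ordinals, for some $k$. It sends elements of $M^\alpha_\nu$ to $k$-tuples from $\nu$.
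\end{proof}

For $\beta<\alpha$ let $\ell_\alpha(\beta)$ be the least $\nu\in C_\alpha$ with $\beta\in D^\alpha_\nu$. The fibres of $\ell_\alpha$ are countable. We shall define $c(\cdot,\alpha)$ by recursion on $\alpha$. Writing
\[
S_n(\alpha)=\{\beta<\alpha:c(\beta,\alpha)\le n\},
\]
we require the following for all $n<\omega$.
\begin{enumerate}
\item[(R1)] $c(\beta,\alpha)\ge m_\alpha(\beta)$ for all $\beta<\alpha$.
\item[(R2)] $S_n(\alpha)$ meets each fibre of $\ell_\alpha$ in a finite set.
\item[(R3)] If $\nu\in C_\alpha$ and $\alpha'\in\alpha\setminus D^\alpha_\nu$, then $S_n(\alpha)\cap S_n(\alpha')\cap D^\alpha_\nu$ is finite.
\end{enumerate}
The next lemma shows that these requirements suffice. It also provides the chain condition needed to continue the recursion.

\begin{lemma}\label{lm:key}
Suppose that $\delta\le\omega_2$ and that {\rm(R1)--(R3)} hold for all $\alpha<\delta$. If $n<\omega$ and $a_\xi$, $\xi<\omega_1$, are pairwise disjoint finite subsets of $\delta$, then there are $\xi<\eta$ such that $a_\xi\cap S_n(\alpha)=\emptyset$ for all $\alpha\in a_\eta$.
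\end{lemma}

\begin{proof}
Suppose not. Passing to a subsequence, we may assume that $a_\xi=\{a_\xi(i):i<k\}$ and that each $a_\xi(i)$ is strictly increasing in $\xi$. For all $\xi<\eta$ there are $i,j<k$ with $a_\xi(i)\in S_n(a_\eta(j))$.

Fix a uniform ultrafilter $\mathcal U$ on $\omega_1$. For $0<\zeta<\omega_1$ the ordinal $\omega^\zeta$ is indecomposable, so it carries an ultrafilter $u_\zeta$ all of whose members have type $\omega^\zeta$. For each such $\zeta$ there is a pair $i,j$ with
\[
\bigl\{\eta<\omega_1:\{\xi<\omega^\zeta:a_\xi(i)\in S_n(a_\eta(j))\}\in u_\zeta\bigr\}\in\mathcal U .
\]
Fix one pair $i,j$ that works for all $\zeta$ in an uncountable set $Z$.

For $\zeta\in Z$ let $v_\zeta$ be the ultrafilter on $\delta$ that is the image of $u_\zeta$ under $\xi\mapsto a_\xi(i)$. It contains a countable set, and all its members have type at least $\omega^\zeta$. In particular it is non-principal. Put
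\[
H_\zeta=\{\alpha<\delta:S_n(\alpha)\in v_\zeta\}.
\]
Since $a_\eta(j)\in H_\zeta$ for $\mathcal U$-almost all $\eta$,
\begin{equation}\label{eq:meet}
H_\zeta\cap H_{\zeta'}\text{ is uncountable for all }\zeta,\zeta'\in Z .
\end{equation}

Let $\alpha\in H_\zeta$. Then $v_\zeta$ contains a countable subset of $\alpha$, so there is a least $\gamma_\zeta(\alpha)\in C_\alpha$ with $D^\alpha_{\gamma_\zeta(\alpha)}\in v_\zeta$. This ordinal is a limit point of $C_\alpha$. Indeed, otherwise a single fibre of $\ell_\alpha$ would belong to $v_\zeta$, and so would its intersection with $S_n(\alpha)$, which is finite by (R2).

\smallskip
\noindent\emph{Claim.} The function $\gamma_\zeta$ has a constant value $\gamma_\zeta^*$ on $H_\zeta$, and the map $\alpha\mapsto\tp D^\alpha_{\gamma^*_\zeta}$ is injective on $H_\zeta$.
\smallskip

Let $\alpha'<\alpha$ be in $H_\zeta$ and put $\gamma=\gamma_\zeta(\alpha)$. The set $S_n(\alpha)\cap S_n(\alpha')\cap D^\alpha_\gamma$ belongs to $v_\zeta$, so it is infinite. By (R3), $\alpha'\in D^\alpha_\gamma$. By Lemma \ref{lm:hulls}(a), $\gamma\in C_{\alpha'}$ and
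\[
D^{\alpha'}_\gamma=D^\alpha_\gamma\cap\alpha'\in v_\zeta .
\]
By continuity, $\alpha'\in D^\alpha_\nu$ for cofinally many $\nu\in C_\alpha\cap\gamma$. For these $\nu$ we have $D^{\alpha'}_\nu\subseteq D^\alpha_\nu\notin v_\zeta$. Hence $\gamma_\zeta(\alpha')=\gamma$. Moreover, $D^{\alpha'}_\gamma$ is a proper initial segment of $D^\alpha_\gamma$. This proves the claim.

Next, $\gamma^*_\zeta$ does not depend on $\zeta\in Z$. For if $\gamma^*_\zeta<\gamma^*_{\zeta'}$, then Lemma \ref{lm:hulls}(b) gives $\tp D^\alpha_{\gamma^*_\zeta}<\gamma^*_{\zeta'}$ for all $\alpha\in H_\zeta\cap H_{\zeta'}$. By the claim, $H_\zeta\cap H_{\zeta'}$ is then countable, contrary to \eqref{eq:meet}.

Let $\gamma$ be the common value. Choose $\zeta\in Z$ with $\omega^\zeta\ge\gamma^\omega$, and $\alpha\in H_\zeta$. The set $S_n(\alpha)\cap D^\alpha_\gamma$ belongs to $v_\zeta$, so its type is at least $\omega^\zeta$. By (R1) and Lemma \ref{lm:hulls}(c), its type is less than $\gamma^\omega$. This is a contradiction.
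\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:colour}]
By Lemma \ref{lm:key} for $\delta=\omega_2$, it is enough to carry out the recursion. For finite $\alpha$ take $c(\cdot,\alpha)=m_\alpha$. Let $\alpha$ be infinite, assume (R1)--(R3) below $\alpha$, and write $\ell=\ell_\alpha$. For $\alpha'<\alpha$ and $n<\omega$ put
\[
E(\alpha',n)=\{\beta<\alpha:\ell(\beta)=\ell(\alpha')\}\cup\{\beta\in S_n(\alpha'):\ell(\beta)<\ell(\alpha')\}.
\]
To get (R2) and (R3), it suffices to make every set $S_n(\alpha)\cap E(\alpha',n)$ finite.

Let $Q$ consist of the finite partial functions $p$ from $\alpha$ to $\omega$ with $p(\beta)\ge m_\alpha(\beta)$ for all $\beta\in\dom p$. Write $N(p)=\max(\ran p\cup\{0\})$. Let $q\le p$ if $q\supseteq p$ and
\[
q(\beta)>N(p)\quad\text{for all }\beta\in(\dom q\setminus\dom p)\cap\bigcup_{\alpha'\in\dom p}E(\alpha',N(p)).
\]
This relation is transitive because $E(\alpha',n)$ increases with $n$.

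We check that $Q$ is c.c.c. Let $p_\xi$, $\xi<\omega_1$, be distinct conditions. We may assume that their domains form a $\Delta$-system with kernel $r$, that they agree on $r$, and that $N(p_\xi)=n$ for all $\xi$. Put $a_\xi=\dom p_\xi\setminus r$. Since $\ell$ has countable fibres, we may also assume that $\ell''r<\ell''a_\xi<\ell''a_\eta$ for $\xi<\eta$. Take $\xi<\eta$ as in Lemma \ref{lm:key} for $\delta=\alpha$.

If $\alpha'\in\dom p_\xi$, then $a_\eta$ misses $E(\alpha',n)$, because $\ell$ is too large on $a_\eta$. For the same reason, $a_\xi$ misses $E(\alpha',n)$ if $\alpha'\in r$. If $\alpha'\in a_\eta$, then $a_\xi$ misses both $S_n(\alpha')$ and the fibre of $\alpha'$, so again it misses $E(\alpha',n)$. Thus $p_\xi\cup p_\eta$ extends both conditions.

Any condition can be extended by giving a new point a sufficiently large value. Hence the sets
\[
\{p\in Q:\alpha'\in\dom p,\ N(p)\ge n\}\qquad(\alpha'<\alpha,\ n<\omega)
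\]
are dense. By $\MA$ some filter meets them all. Let $c(\cdot,\alpha)$ be its union. Then (R1) holds. If $p$ is in the filter and in the dense set for $\alpha'$ and $n$, then $S_n(\alpha)\cap E(\alpha',n)\subseteq\dom p$, as required.
\end{proof}

\begin{corollary}\label{cor:clique}
Let $c$ be as in Theorem \ref{tm:colour}. For every $n<\omega$ and all uncountable $I_0,\dots,I_{k-1}\subseteq\omega_2$ there are distinct $\alpha_i\in I_i$ such that $c(\alpha_i,\alpha_j)>n$ for all $i\ne j$.
\end{corollary}

\begin{proof}
We use induction on $k$. We may assume that each $I_i$ has type $\omega_1$ and that $\sup I_0\le\sup I_i$ for all $i$. It suffices to find $\beta\in I_0$ such that $\{\alpha\in I_i:\alpha>\beta,\ c(\beta,\alpha)>n\}$ is uncountable for every $i>0$.

Suppose there is none. Then there are $i>0$ and an uncountable $I\subseteq I_0$ such that each $\beta\in I$ lies in $S_n(\alpha)$ for all but countably many $\alpha\in I_i$. By recursion we can choose pairwise disjoint sets $\{\beta_\xi,\alpha_\xi\}$, $\xi<\omega_1$, with $\beta_\xi\in I$, $\alpha_\xi\in I_i$, and $\beta_\xi\in S_n(\alpha_\eta)$ for $\xi<\eta$. This contradicts the choice of $c$.
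\end{proof}

\section{Compact and first countable spaces under Martin's axiom}\label{sc:ma}

An almost disjoint family $\mathcal A\subseteq[\omega]^\omega$ determines a space on $\omega\cup\mathcal A$, in which the points of $\omega$ are isolated and $A\in\mathcal A$ has the basic neighbourhoods $\{A\}\cup(A\setminus n)$. Following \cite{JNSS}, we call such spaces \emph{$\Psi$-like}. They are first countable, locally compact and 0-dimensional. The space is $P_2$ exactly when no two uncountable subfamilies of $\mathcal A$ are separated by a subset of $\omega$.

Luzin's classical family has this property and has size $\omega_1$. Larger ones were added by forcing in \cite{HJ} and \cite[Section 3]{JNSS}. Martin's axiom was known to give a family of size $2^\omega$ in which no two subfamilies \emph{of size $2^\omega$} are separated (see the introduction of \cite{GHK}). We obtain the full property at $\omega_2$.

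\begin{theorem}\label{tm:large}
Assume $\MA$.
\begin{enumerate}
\item[(a)] There is a $\Psi$-like $P_2$ space of size $\omega_2$. Hence there is a compact $P_2$ space of size $\omega_2$.
\item[(b)] There is a first countable 0-dimensional $P_{<\omega}$ space of size $\omega_2$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{pr:examples}, this shows that both bounds in Corollary \ref{cor:ma} are optimal. Fix $c$ as in Theorem \ref{tm:colour}.

\begin{proof}[Proof of {\rm(a)}]
We choose almost disjoint infinite sets $A_\alpha$, $\alpha<\omega_2$, such that
\begin{equation}\label{eq:luzin}
A_\alpha\cap A_\beta\not\subseteq c(\beta,\alpha)\qquad\text{whenever $\beta<\alpha$ and $\alpha\ge\omega$.}
\end{equation}
Start with any almost disjoint family $\{A_n:n<\omega\}$. At a stage $\alpha\ge\omega$ consider the pairs $\langle a,F\rangle$, where $a\subseteq\omega$ and $F\subseteq\alpha$ are finite and $a\cap A_\beta\not\subseteq c(\beta,\alpha)$ for all $\beta\in F$. Let $\langle a',F'\rangle\le\langle a,F\rangle$ if $a'\supseteq a$, $F'\supseteq F$, and $a'\setminus a$ misses $A_\beta$ for all $\beta\in F$. Conditions with the same first coordinate are compatible, so the poset is c.c.c.

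Given $\beta\in\alpha\setminus F$, we can add to $a$ an arbitrarily large element of $A_\beta\setminus\bigcup_{\beta'\in F}A_{\beta'}$ and add $\beta$ to $F$. So the requirements $\beta\in F$ and $|a|>k$ define dense sets. By $\MA$ some filter meets them all, and we let $A_\alpha$ be the union of its first coordinates.

Let $U_0,U_1$ be uncountable open sets in the resulting space. There are $n<\omega$ and uncountable $I_0,I_1\subseteq\omega_2\setminus\omega$ with $A_\alpha\setminus n\subseteq U_i$ for $\alpha\in I_i$. Corollary \ref{cor:clique} and \eqref{eq:luzin} give $U_0\cap U_1\ne\emptyset$. Adding one point does not affect the property $P_2$, so the one-point compactification is $P_2$ as well.
\end{proof}

For (b) we adapt the way families of finite subsets of $\omega_1$ are represented in $\mathcal P(\omega)$ in \cite[Section 2]{JSS}. We need three standard consequences of $\MA$.
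\begin{itemize}
\item Any $\omega_1$ functions in $\omega^\omega$ are eventually dominated by one function.
\item Any $\omega_1$ infinite subsets of $\omega$ are split by one set.
\item (Solovay's lemma, \cite[Theorem II.2.15]{Ku}.) Suppose that $\mathcal A,\mathcal B\subseteq\mathcal P(\omega)$ have size at most $\omega_1$ and that no member of $\mathcal B$ is almost covered by finitely many members of $\mathcal A$. Then some $d\subseteq\omega$ meets each member of $\mathcal A$ in a finite set and each member of $\mathcal B$ in an infinite set.
\end{itemize}

\begin{proof}[Proof of {\rm(b)}]
Call a finite $t\subseteq\omega_2$ \emph{$m$-good} if $c>m$ on $[t]^2$. By recursion on $\alpha<\omega_2$ we choose sets $A^m_\alpha\subseteq\omega$, $m<\omega$, with the following properties.
\begin{enumerate}
\item[(i)] If $\beta<\alpha$, then $A^m_\alpha\cap A^m_\beta=\emptyset$ for all but finitely many $m$.
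\item[(ii)] If $s,t$ are disjoint and finite and $t$ is $m$-good, then the set
\[
Y^m(t,s)=\Bigl(\omega\cap\bigcap_{\beta\in t}A^m_\beta\Bigr)\setminus\bigcup_{\beta\in s}A^m_\beta
\]
is infinite.
\end{enumerate}

At stage $\alpha$ fix $m$. Let $\mathcal A=\{A^m_\beta:\beta\in S_m(\alpha)\}$. Let $\mathcal B$ consist of the sets $Y^m(t,s)$ with $s,t\subseteq\alpha$ disjoint and finite and $t\cup\{\alpha\}$ $m$-good. Such a $t$ misses $S_m(\alpha)$, so by (ii) Solovay's lemma applies. Let $d$ be the set it gives. Choose $e\subseteq\omega$ that splits $d\cap Y$ for every $Y\in\mathcal B$, and also splits every infinite $Y^m(t,s)$ with $s,t\subseteq\alpha$. Then $A^m_\alpha=d\cap e$ preserves (ii), and $A^m_\alpha\cap A^m_\beta$ is finite whenever $m\ge c(\beta,\alpha)$.

Having done this for every $m$, take $h\in\omega^\omega$ such that, for each $\beta<\alpha$, we have $A^m_\alpha\cap A^m_\beta\subseteq h(m)$ for all but finitely many $m$. Replace $A^m_\alpha$ by $A^m_\alpha\setminus h(m)$. This secures (i) and keeps (ii).

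The space is $(\omega\times\omega)\cup\{x_\alpha:\alpha<\omega_2\}$. The points of $\omega\times\omega$ are isolated, and $x_\alpha$ has the basic neighbourhoods
\[
U(\alpha,k)=\{x_\alpha\}\cup\bigcup_{m\ge k}\bigl(\{m\}\times A^m_\alpha\bigr),\qquad k<\omega .
\]
Points are closed, and by (i) each $U(\alpha,k)$ is clopen. So the space is Hausdorff, 0-dimensional and first countable.

Given uncountable open sets $U_0,\dots,U_{n-1}$, find $m$ and uncountable sets $I_i$ with $U(\alpha,m)\subseteq U_i$ for $\alpha\in I_i$. By Corollary \ref{cor:clique}, some $m$-good set $t$ meets every $I_i$. The infinite set $\{m\}\times Y^m(t,\emptyset)$ is then contained in every $U_i$.
\end{proof}

The two examples cannot be combined into one. It was shown in \cite[Theorem 3.1]{JNSS} that $\MA$ excludes uncountable $\Psi$-like $P_3$ spaces. The same argument, with compact open sets in place of finite sets, gives the following.

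\begin{theorem}\label{tm:p3}
Assume $\MA(\sigma\text{-linked})$. Then every locally compact $P_3$ space has size at most $\omega_1$.
\end{theorem}

\begin{proof}
Let $X$ be such a space. After deleting at most one point, we may assume by Lemma \ref{lm:basic} that every point has a countable compact neighbourhood. Then $X$ is 0-dimensional and scattered, of height at most $\omega_1$. It suffices to show that all its Cantor--Bendixson levels are countable.

Otherwise, let $Y$ be the union of the levels below the first uncountable one. Then $Y$ is countable, open and locally compact, and so it has only countably many compact open subsets. Choose disjoint subsets $\Omega_0,\Omega_1,\Omega_2$ of the first uncountable level, each of size $\omega_1$, and let $\Omega$ be their union. For $x\in\Omega$ fix a compact open set $K_x$ with $x\in K_x\subseteq Y\cup\{x\}$.

A condition is a triple $\langle K,f,t\rangle$ in which $K\subseteq Y$ is compact and open, $f:K\to3$ is continuous, $t\subseteq\Omega$ is finite, and $K_x\cap K_y\subseteq K$ for distinct $x,y\in t$. Let $\langle K',f',t'\rangle\le\langle K,f,t\rangle$ if $f'\supseteq f$, $t'\supseteq t$, and $f'$ omits the value $i$ on $K_x\cap(K'\setminus K)$ for all $i<3$ and $x\in t\cap\Omega_i$.

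Consider two conditions $\langle K,f,t_0\rangle$ and $\langle K,f,t_1\rangle$. Take any compact open $K'\subseteq Y$ that contains $K$ and the compact sets $K_x\cap K_y$ for distinct $x,y\in t_0\cup t_1$. A point $z\in K'\setminus K$ lies in $K_x$ for at most one $x\in t_0$ and at most one $x\in t_1$. So at most two values are forbidden at $z$. Extend $f$ to $f'$ by giving each such $z$ the least allowed value. Then $f'$ is continuous, and $\langle K',f',t_0\cup t_1\rangle$ is a common extension. Hence the poset is $\sigma$-linked. Taking $t_1=\{x\}$ and $K'$ large, we also see that the requirements $x\in t$ and $z\in K$ define dense sets, for $x\in\Omega$ and $z\in Y$.

A filter meeting these sets yields a function $f:Y\to3$ and compact sets $L_x\subseteq Y$ such that $f$ omits $i$ on $Y\cap(K_x\setminus L_x)$ whenever $x\in\Omega_i$. The sets
\[
U_i=\bigcup_{x\in\Omega_i}(K_x\setminus L_x)\qquad(i<3)
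\]
are open, and $\Omega_i\subseteq U_i\subseteq\Omega_i\cup(Y\setminus f^{-1}\{i\})$. So they are uncountable and have empty intersection, a contradiction.
\end{proof}

Combining Lemma \ref{lm:basic}, Theorems \ref{tm:large} and \ref{tm:p3}, and the locally compact example of \cite[Proposition 2.2]{JNSS}, we get the exact values when the continuum is $\omega_2$.

\begin{corollary}
Assume Martin's axiom and $2^\omega=\omega_2$. The largest size of a compact $P_2$ space is $\omega_2$, and so is the largest size of a first countable $P_{<\omega}$ space. For every $n\ge3$, the largest size of a compact $P_n$ space is $\omega_1$.
\end{corollary}

\begin{remark}
By Corollary \ref{cor:ma}, $\MA$ alone does not give a first countable $P_2$ space of size greater than $\omega_2$, however large the continuum is. We do not know whether the full Martin's axiom gives one of size $2^\omega$ when $2^\omega>\omega_2$.
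\end{remark}

\end{document}
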